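# A resummed perturbative expansion of the time-independent Gross-Pitaevskii equation that converges for every particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perturbative solution of the Gross-Pitaevskii (GP) equation in $R^D$ is a series in $\lambda=gN$ that has been justified only for small $\lambda$. We re-expand it in an explicit variable and prove convergence to the ground state for every $N$ and every confining potential. For potentials homogeneous of degree $p\ge2$, which include all harmonic traps, the error after $n$ orders is at most $Cn^{-\alpha}\exp[-bn(1+\lambda)^{-1/m}]$ for every $m<m_*=2(p+D)/(p+2)$. Convergence is therefore uniform up to and including the Thomas-Fermi limit. For the rescaled wave function, no change of variable can achieve $m>m_*$. The proof continues the strong-coupling ground state to the maximal sector $|\arg\lambda|<\pi m_*/2$. For harmonic potentials in $D=1,2,3$, about $N^{2/3}$, $N^{1/2}$ and $N^{2/5}$ orders suffice, up to an arbitrarily small loss in the exponent.

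## 1. Introduction

A dilute trapped Bose-Einstein condensate at zero temperature is described by the ground state of the GP equation [1]. In a given trap this state depends on the product $\lambda=gN$ of the coupling constant and the particle number. Experiments usually have $\lambda\gg1$. Since closed-form solutions are rare, the equation is treated numerically or by expansions at strong or weak coupling.

The numerical approach is reviewed in [2]. Globally convergent iterations are available, see for example [3,4].

The strong-coupling approach starts from the Thomas-Fermi (TF) profile, whose edge is smoothed by the Hastings-McLeod solution of the second Painlevé equation [5,6]. Gallo and Pelinovsky [7] proved this for isotropic harmonic traps, and Karali and Sourdis [8] for general planar traps, in both cases at real coupling. Kanada and Misumi [9] analysed the divergence of the TF series in a one-dimensional linear trap.

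The weak-coupling approach expands about the linear ground state [10,11]. Abulseoud, Alsayad and El-Sherbini [12] formulated it for a general potential in $R^D$. They gave a validity criterion of the form $\lambda^2S^{(1)}\ll1$. For the experiments they considered, it limits $N$ to about 1300 in $D=1$ and about 40 in $D=2,3$. Sacchetti [13] proved that the series converges for sufficiently small $|\lambda|$ when $D\le3$. Two-point Padé approximants [14] and self-similar approximants [15] have been used to reach large $\lambda$, with errors assessed numerically.

In this paper we remove the restriction on $N$ and find the optimal exponent governing the number of orders needed. The convergence for general potentials (Theorem 1) is an instance of Mittag-Leffler summation [16] with an order-dependent mapping [17]. The main new results are Theorems 2–4. Their proofs use the Painlevé ansatz and blow-up method of the real theory [7,8], dilation analyticity [18], and the pole-free sectors established by Bertola [19] and by Huang, Xu and Zhang [20].

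Section 2 defines the expansion and states the results. Sections 3 and 4 continue the solution along the positive axis and to large complex coupling. Section 5 determines the rate of convergence. Section 6 treats the physical parameters, Section 7 specializes to harmonic potentials, and Section 8 concludes.

## 2. Formulation of the problem

We use the dimensionless units of [12] and write the condensate wave function as $\psi=\sqrt N\,u$. Then

$$Hu+\lambda u^3=\mu u,\qquad \int u^2=1,\qquad H=-\tfrac12\Delta+V. \tag{1}$$

A *general trap* is a continuous $V\ge0$ that tends to infinity as $|x|\to\infty$. For $\lambda\ge0$, the GP energy has a unique positive normalized minimizer $u$, which is bounded and decays exponentially (see [1]; the argument applies in every dimension). This is the ground state.

Put $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $Y_j$ be the space with norm $\|f\|_j=\sup\langle x\rangle^j|f|$. Wave functions are measured in $Y=Y_{D+1}$, which embeds in $L^1\cap L^\infty$.

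The perturbation series $u=\sum\lambda^ju_j$, $\mu=\sum\lambda^j\mu_j$ start from the ground state $(u_0,\mu_0)$ of $H$. For $j\ge1$,

$$(H-\mu_0)u_j=\sum_{i=1}^j\mu_iu_{j-i}-\sum_{i+k+l=j-1}u_iu_ku_l,\qquad \sum_{i=0}^j\int u_iu_{j-i}=0, \tag{2}$$

and $\mu_j$ is fixed by solvability.

Given $m>0$ and $0<a\le1$, put $b=ae^{-1/a^2}$ and define $z=z(\lambda)$ by

$$(1+\lambda)^{1/m}=\zeta=\varphi(z):=1+a\log\frac1{1-z}+\frac{bz}{1-z}. \tag{3}$$

As $\lambda$ increases from $0$ to $\infty$, $z$ increases from $0$ to $1$. For a quantity $F=\sum F_i\lambda^i$, define

$$S_nF(\lambda)=\sum_{j=0}^nc_jz(\lambda)^j,\qquad c_j=\sum_{i=0}^jF_i\,[z^j]\big(\varphi(z)^m-1\big)^i, \tag{4}$$

where $[z^j]$ extracts a Taylor coefficient. Thus $S_nF$ uses perturbation theory only through order $n$.

**Theorem 1.** *Let $V$ be a general trap, fix $m>0$, and take $a=a_n=[\log(n+3)]^{-1/4}$. For $F=u$ or $\mu$ and every $\Lambda<\infty$,*
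$$\sup_{0\le\lambda\le\Lambda}\|F-S_nF\|\le\exp(-n^{1-o(1)})\qquad(n\to\infty).$$

A *power-law trap* is positive and smooth away from the origin and satisfies $V(tx)=t^pV(x)$ for $t>0$, with $p\ge2$. Neither symmetry nor convexity is assumed. For such a trap put

$$m_*=\frac{2(p+D)}{p+2},\qquad \gamma=\frac p{p+D},\qquad A=1-V,\qquad I_0=\int A_+,$$

where $A_+=\max(A,0)$. Note that $m_*>1$. We remove the growth of the cloud by setting

$$U(y;\lambda)=\mu^{D/2p}\,u(\mu^{1/p}y;\lambda),\qquad \hat\mu=\frac{\mu}{(1+\lambda)^\gamma}. \tag{5}$$

Their Taylor coefficients follow from (2) by composition. Their TF values are $U(\infty)=(A_+/I_0)^{1/2}$ and $\hat\mu(\infty)=I_0^{-\gamma}$. The next three theorems concern power-law traps in any dimension.

**Theorem 2.** *For every $\theta<\pi m_*/2$ there is $\lambda_\theta$ such that $\hat\mu$ and $U$ continue holomorphically to $\{|\lambda|>\lambda_\theta,\ |\arg\lambda|<\theta\}$ on the Riemann surface of the logarithm. There,*
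$$\hat\mu-\hat\mu(\infty)=O(|\lambda|^{-1/m_*}),\qquad \|U-U(\infty)\|=O(|\lambda|^{-1/(3m_*)}).$$

**Theorem 3.** *Let $0<m<m_*$. There is $a_0>0$ such that, for each fixed $a\le a_0$ and some $C$,*
$$\|F-S_nF\|\le Cn^{-\alpha}\exp\!\big[-bn(1+\lambda)^{-1/m}\big],\qquad n\ge1,\quad 0\le\lambda\le\infty. \tag{6}$$
*Here $\alpha=m/m_*$ for $F=\hat\mu$, and $\alpha=m/(3m_*)$ for $F=U$.*

**Theorem 4.** *Let $z:[0,\infty)\to[0,\infty)$ be any continuous strictly increasing function with $z(0)=0$, and let $c_j$ be bounded continuous functions on $R^D$. Suppose that, for some positive constants $C,c,k,m$,*
$$\Big\|U(\lambda)-\sum_{j\le n}c_jz(\lambda)^j\Big\|_{L^\infty}\le C(1+\lambda)^k\exp\!\big[-cn(1+\lambda)^{-1/m}\big] \tag{7}$$
*for all $n\ge0$ and $\lambda\ge0$. Then $m\le m_*$.*

## 3. Solution along the positive axis

Let $X=\{f\in Y:Hf\in Y\}$, with the graph norm. Since $|\Delta\langle x\rangle^{-j}|\le C_j\langle x\rangle^{-j}$, powers of $\langle x\rangle$ are supersolutions for $H+c$ when $c$ is large. The comparison principle then gives three facts.

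- Comparison with $\langle x\rangle^{-D-1}$ shows that $H+c:X\to Y$ is an isomorphism.
- Since $V\to\infty$, the unit ball of $X$ is dominated by $\epsilon\langle x\rangle^{-D-1}+C_\epsilon\langle x\rangle^{-D-2}$ for every $\epsilon>0$. With interior gradient estimates, this makes $X\subset Y$ compact. Hence $H$ plus any bounded potential is Fredholm of index zero.
- For a power-law trap, comparison with $\langle x\rangle^{-K}$ gives
$$X=\{f\in Y_K:\Delta f\in Y\},\qquad K=D+1+p.$$

Any positive solution $u\in X$ of (1) is the ground state. Indeed, positivity makes $\mu$ the lowest eigenvalue of $H+\lambda u^2$. The GP energy $\mathcal E$ then satisfies, for normalized $v$,

$$\mathcal E[v]-\mathcal E[u]=\langle v,(H+\lambda u^2-\mu)v\rangle+\tfrac\lambda2\int(|v|^2-u^2)^2\ge0.$$

**Lemma 1.** *The functions $u$ and $\mu$ are holomorphic in a complex neighbourhood of $[0,\infty)$. For a power-law trap, so are $U$ and $\hat\mu$.*

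*Proof.* Equation (1) is polynomial in $(u,\mu,\lambda)$. At a ground state, its derivative in $(u,\mu)$ is

$$(f,e)\mapsto\Big((H+3\lambda u^2-\mu)f-eu,\ 2\int uf\Big).$$

This map $X\times\mathbb C\to Y\times\mathbb C$ has index zero. An element of its kernel satisfies $f\perp u$ and

$$\langle f,(H+\lambda u^2-\mu)f\rangle+2\lambda\int u^2|f|^2=0.$$

The lowest eigenvalue of $H+\lambda u^2$ is simple, so $f=0$ and then $e=0$. The implicit function theorem gives a local holomorphic branch, real for real $\lambda$.

By continuity of the two lowest eigenvalues, $\mu$ remains the lowest eigenvalue of $H+\lambda u^2$ along the real branch. So $u$ remains positive and is the ground state. The local branches therefore agree and patch together.

For a power-law trap, $v(y)=t^{D/2}u(ty)$ solves

$$-\tfrac12\Delta v+t^{p+2}Vv+\lambda t^{2-D}v^3=t^2\mu v.$$

The space $X$ does not depend on $t$. The same argument shows that $v$ is jointly holomorphic in $(t,\lambda)$ near $(0,\infty)\times[0,\infty)$. Substituting $t=\mu(\lambda)^{1/p}$ gives the claim for $U$. ∎

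*Proof of Theorem 1.* Write $L=\log\frac1{1-z}$. For $|z|\le1$, $z\ne1$, we have $\operatorname{Re}L\ge-\log2$ and $|\operatorname{Im}L|<\pi/2$. Consequently

$$\big|\varphi(z)-1-a(\operatorname{Re}L)_+\big|<3a\qquad\text{if }|1-z|\ge e^{-1/a^2}. \tag{8}$$

Let $Z=(1+\Lambda)^{1/m}$. By Lemma 1, $F$ is holomorphic in $\zeta$ and bounded by some $M$ within a distance $r$ of $[1,Z+1]$.

Take $a\le\min(r/3,1/Z)$ and put $d=e^{-Z/a}$. By (8), $\varphi$ maps the disc $|z|\le1-d$ into this neighbourhood. For $0\le\lambda\le\Lambda$, equation (3) gives $1-z\ge e^{-(Z-1)/a}\ge2d$, so $z/(1-d)\le1-d$. Cauchy's inequalities yield

$$\|F-S_nF\|\le Md^{-1}e^{-nd}.$$

With $a=a_n$, the conditions on $a$ hold for large $n$, and $d=n^{-o(1)}$. ∎

## 4. Solution at large complex coupling

We now prove Theorem 2. Substituting

$$u(x)=\sqrt{\mu/\lambda}\;\eta(\mu^{-1/p}x),\qquad h^3=\tfrac12\mu^{-1-2/p},$$

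turns (1) into

$$-h^3\Delta\eta-A\eta+\eta^3=0, \tag{9}$$

$$\lambda=\mu^{1/\gamma}I(h),\qquad U=\eta/\sqrt{I(h)},\qquad I(h)=\int\eta^2. \tag{10}$$

Fix $\phi<\pi/3$. We solve (9) for small complex $h$ with $|\arg h|\le\phi$. Constants may depend on $V$, $D$ and $\phi$, but not on $h$.

### 4.1 The approximate solution

The Hastings-McLeod function $q$ solves $q''=xq+2q^3$. We use three published facts.

- It is positive on the real line [6].
- It has no poles in the sectors $|\arg(\pm x)|\le\pi/3$ [19,20].
- As $x\to\infty$, uniformly in closed subsectors, $q\sim\mathrm{Ai}(x)$ for $|\arg x|<\pi/3$ and $q\sim\sqrt{-x/2}$ for $|\arg(-x)|<\pi/3$ [20,21].

Put $\nu(s)=\sqrt2\,q(-s)$, so that $\nu''=\nu^3-s\nu$. Cauchy's estimates and the identity $\nu^2-s=\nu''/\nu$ give, for all $j$ and $J$,

$$\begin{aligned}&|\nu^{(j)}|\le C\langle s\rangle^{1/2-j},\quad |\nu^2-s|\le C\langle s\rangle^{-2},&&|\arg s|\le\phi,\\&|\nu^{(j)}|\le C\langle s\rangle^{-J},&&|\arg(-s)|\le\phi.\end{aligned} \tag{11}$$

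By Euler's identity, $\nabla V\neq0$ away from the origin. Choose a smooth $\beta>0$ that equals $|\nabla V|^{2/3}$ where $|A|\le\frac12$ and is constant near the origin and near infinity. Define

$$\eta_0=P(A,\beta)=(h\beta)^{1/2}\,\nu\!\Big(\frac A{h\beta}\Big),\qquad \rho=|h|+|A|.$$

The argument of $\nu$ always lies in the sectors of (11). Therefore

$$|\partial_A^i\partial_\beta^jP|\le C\rho^{1/2-i}\langle y\rangle^{-J},\qquad |\eta_0^2-A_+|\le C|h|\langle A/h\rangle^{-2}\langle y\rangle^{-J}, \tag{12}$$

and $\|\eta_0-A_+^{1/2}\|_K\le C|h|^{1/2}$.

The equation for $\nu$ reads $P^3-AP=h^3\beta^3P_{AA}$. The residual of $\eta_0$ in (9) is thus

$$\mathcal R=h^3\big[(\beta^3-|\nabla A|^2)P_{AA}-P_A\Delta A-2P_{A\beta}\nabla A\cdot\nabla\beta-P_{\beta\beta}|\nabla\beta|^2-P_\beta\Delta\beta\big].$$

The first term vanishes for $|A|\le\frac12$, and $\Delta A$ is locally bounded because $p\ge2$. By (12), $|\mathcal R|\le C|h|^3\rho^{-1/2}\langle y\rangle^{-K}$. Hence

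$$\|\mathcal R/\rho\|_K\le C|h|^{3/2}. \tag{13}$$

### 4.2 The linearized operator

Let

$$\mathcal L=-h^3\Delta+W,\qquad W=3\eta_0^2-A=h\beta\,w\!\Big(\frac{A}{h\beta}\Big),\qquad w(s)=3\nu(s)^2-s.$$

For complex $h$ this operator is not self-adjoint, and we cannot use positivity directly. The following lemma takes its place.

**Lemma 2.** *Let $|\sigma|=1$ and $|\arg\sigma|<\pi/3$. Every bounded solution of*
$$-\sigma^2\Delta f+w(t/\sigma)f=0,\qquad (t,\xi')\in R\times R^{D-1}, \tag{14}$$
*vanishes identically.*

*Proof.* Let $Q=\{f\in H^1(R):|t|^{1/2}f\in L^2\}$ and

$$\mathcal M(\tau)=-e^{-2\tau}\partial_t^2+w(e^\tau t):Q\to Q^*,\qquad |\operatorname{Im}\tau|<\pi/3.$$

We first show that $\mathcal M(\tau)+\kappa$ is invertible for every $\kappa\in\mathbb C\setminus(-\infty,0)$.

Put $w_0(t)=2t$ for $t>0$ and $w_0(t)=|t|$ for $t<0$. By (11), $\mathcal M(\tau)+\kappa$ differs from

$$B(\tau)=-e^{-2\tau}\partial_t^2+e^\tau(w_0+1)$$

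by a bounded potential depending holomorphically on $\tau$. Such a potential is compact from $Q$ to $Q^*$. The real part of the form of $e^{\tau/2}B(\tau)$ is coercive, because $|\operatorname{Im}(3\tau/2)|<\pi/2$. So $B(\tau)$ is invertible, and $\mathcal M(\tau)+\kappa$ is a holomorphic Fredholm family of index zero.

At $\tau=0$, the equation for $\nu>0$ gives, for $f\in C_c^\infty$,

$$\langle f,\mathcal M(0)f\rangle=\int\nu^2|(f/\nu)'|^2+2\int\nu^2|f|^2.$$

Thus $\mathcal M(0)\ge2\nu^2>0$ on $Q$, and $\mathcal M(0)+\kappa$ is invertible. By the analytic Fredholm theorem, the set of $\tau$ at which invertibility fails is discrete. A real translation of $\tau$ only conjugates the operator by a dilation of $t$, so this set is invariant under real translations. It is therefore empty.

Now choose $e^\tau=1/\sigma$. Take $\chi_1\in C_c^\infty(R)$, and $\chi_2(\xi')=\int e^{ik\cdot\xi'}\hat\chi_2(k)\,dk$ with $\hat\chi_2\in C_c^\infty$. Since $\sigma^2|k|^2\notin(-\infty,0)$, we may define

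$$G=\int e^{ik\cdot\xi'}\hat\chi_2(k)\,\big(\mathcal M(\tau)+\sigma^2|k|^2\big)^{-1}\chi_1\,dk.$$

For $D=1$, simply take $G=\mathcal M(\tau)^{-1}\chi_1$. The operator in (14) maps $G$ to $\chi_1\chi_2$. The integrand is smooth in $k$ with values in $Q$, so $G$ and $\nabla G$ belong to $L^1(d\xi';L^2(dt))$.

Test (14) against $G$ multiplied by a cutoff at radius $R$. The terms containing derivatives of the cutoff are $O(R^{-1}R^{1/2})$, by the Cauchy-Schwarz inequality in $t$. Letting $R\to\infty$ gives $\int f\chi_1\chi_2=0$. These test functions span a dense subspace of $L^1$, so $f=0$. ∎

**Lemma 3.** *For small $h$ with $|\arg h|\le\phi$, the operator $\mathcal L:X\to Y$ is invertible, and*
$$\|f\|_K\le C\|\rho^{-1}\mathcal Lf\|_K. \tag{15}$$

*Proof.* If (15) fails, there are $h_i\to0$ and $f_i\in X$ with $\|f_i\|_K=1$ and $\|\rho^{-1}\mathcal Lf_i\|_K\to0$. Choose $y_i$ with $\langle y_i\rangle^K|f_i(y_i)|\ge\frac12$. Put

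$$\rho_i=\rho(y_i),\qquad d_i=(|h_i|^3/\rho_i)^{1/2}\le|h_i|,\qquad \tilde f_i(\xi)=\langle y_i\rangle^Kf_i(y_i+d_i\xi).$$

We may assume that $\sigma_i=h_i/|h_i|\to\sigma$. Since $|\nabla A|\le C(1+|A|)$, for bounded $\xi$ we have

$$\frac{|A(y_i+d_i\xi)-A(y_i)|}{\rho_i}\le C|\xi|\Big[\Big(\frac{|h_i|}{\rho_i}\Big)^{3/2}+d_i\Big]. \tag{16}$$

Hence $\rho/\rho_i$ and $W/\rho_i$ are locally bounded in $\xi$. Locally uniformly,

$$|\tilde f_i|\le1+o(1),\qquad -\sigma_i^3\Delta\tilde f_i+(W/\rho_i)\tilde f_i\to0.$$

By interior estimates, a subsequence converges locally uniformly to a bounded function $f$ with $|f(0)|\ge\frac12$. After a further extraction, one of two cases holds.

*Case 1: $\rho_i/|h_i|\to\infty$.* By (12), $W=2A+O(|h|)$ where $A>0$, and $W=|A|+O(|h|)$ where $A<0$. Together with (16), this gives $-\sigma^3\Delta f+cf=0$ with $c=1$ or $2$. The symbol $\sigma^3|k|^2+c$ has no zeros, since $|\arg\sigma^3|<\pi$. Fourier transformation gives $f=0$.

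*Case 2: $\rho_i/|h_i|$ is bounded.* Then $y_i\to y_*$ with $A(y_*)=0$. Rescale $\xi$ by a bounded factor so that $y=y_i+|h_i|\beta(y_*)^{-1/2}\xi$, and point the first axis along $\nabla A(y_*)$. Because $\beta^3=|\nabla A|^2$ at $y_*$, we get $A/(|h_i|\beta)\to\xi_1+t_0$ for some real $t_0$. The limit equation is (14) with $t=\xi_1+t_0$, and Lemma 2 gives $f=0$.

Both cases contradict $|f(0)|\geq\frac12$, which proves (15).

Finally, $\langle y\rangle^p\le C\rho/|h|$. So (15) and the equation bound $\|f\|_X$ by a multiple of $\|\mathcal Lf\|_Y$, uniformly on each arc $|h|=\text{const}$ of the sector. For $h>0$ the operator has index zero by Section 3 and is therefore invertible. The method of continuity extends invertibility along the arc. ∎

### 4.3 The exact solution

With $\eta=\eta_0+f$, equation (9) becomes

$$f=-\mathcal L^{-1}(\mathcal R+3\eta_0f^2+f^3).$$

We have $|\eta_0|/\rho\le C|h|^{-1/2}$ and $1/\rho\le|h|^{-1}$. By (13) and (15), for a suitable $C_1$ and small $h$, the right side maps the ball $\|f\|_K\le C_1|h|^{3/2}$ into itself with Lipschitz constant $O(|h|)$.

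The iterates starting from $f=0$ are holomorphic in $h$, real for $h>0$, and uniformly convergent. Their limit gives a holomorphic solution of (9) with

$$\|\eta-\eta_0\|_K\le C|h|^{3/2}. \tag{17}$$

Since $\nabla A\ne0$ on $\{A=0\}$, equations (12) and (17) imply

$$\int\langle y\rangle^2|\eta^2-A_+|\le C|h|^{3/2},\qquad I(h)=I_0+O(|h|^{3/2}). \tag{18}$$

For $h>0$, this solution is positive. On $\{A\ge0\}$ we have $\eta_0\ge ch^{1/2}$, so (17) gives $\eta>0$ there. On $\{A<0\}$ we have $h^3\Delta\eta=(|A|+\eta^2)\eta$, with positive boundary values and decay at infinity, so the maximum principle gives $\eta>0$ there too. By Section 3, $\eta$ yields the ground state at the coupling (10).

It remains to pass from $h$ to $\lambda$. Put

$$\ell=\log(I_0\mu^{1/\gamma})=\log I_0-\tfrac{m_*}2\log(2h^3).$$

The sector in $h$ becomes a right half-strip $|\operatorname{Im}\ell|<\frac32m_*\phi$. By (10) and (18),

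$$\log\lambda=\ell+\delta(\ell),\qquad \delta(\ell)=\log\frac{I(h)}{I_0}=O(e^{-\operatorname{Re}\ell/m_*}).$$

Choose $\phi<\pi/3$ with $\frac32m_*\phi>\theta$. Cauchy's estimate makes $\delta'$ small in any narrower half-strip. Thus $\ell=\log\lambda-\delta(\ell)$ is solved by contraction for $|\arg\lambda|<\theta$ and large $|\lambda|$. The solution is holomorphic, and it is real for positive $\lambda$.

Finally, $|h|$ is comparable to $|\lambda|^{-2/(3m_*)}$. The estimates of Theorem 2 follow from (10), (17), (18) and the bound $\|\eta_0-A_+^{1/2}\|_K\le C|h|^{1/2}$. ∎

## 5. Determination of the rate of convergence

*Proof of Theorem 3.* Choose $0<\epsilon<\pi/2$ with $m(\pi/2+\epsilon)<\pi m_*/2$. For large $\zeta$,

$$\log\lambda=m\log\zeta+\log(1-\zeta^{-m}).$$

By Theorem 2, there is $R>1$ such that $F$ is holomorphic and bounded in

$$\Sigma=\{|\zeta|>R,\ |\arg\zeta|<\pi/2+\epsilon\},\qquad F-F(\infty)=O(|\zeta|^{-\alpha}).$$

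By Lemma 1, it is also holomorphic and bounded in $T=\{\operatorname{dist}(\zeta,[1,R+1])<r\}$ for some small $r$. The two continuations agree on the real axis, and hence on the connected set $T\cap\Sigma$. So $F$ is holomorphic on $\Omega=T\cup\Sigma$.

Put $a_0=\min(r/3,1/R)$, and let $a\le a_0$, $|z|\le1$, $z\neq1$. If $|1-z|\ge e^{-1/a^2}$, then $\varphi(z)\in\Omega$ by (8). Otherwise, using $\operatorname{Re}\frac z{1-z}\ge-\frac12$,

$$\operatorname{Re}\varphi(z)>1+\frac1a-\frac b2>R.$$

So $\varphi$ maps the closed unit disc, apart from $z=1$, into $\Omega$.

Near $z=1$ we have $\varphi(z)=b(1-z)^{-1}(1+o(1))$. Together with compactness of the rest of the disc, this shows that $F\circ\varphi$ is holomorphic in

$$\{|z|<1+\epsilon',\ z\neq1,\ |\arg(1-z)|<\pi/2+\epsilon'\}$$

for some $\epsilon'>0$. In this domain $F\circ\varphi-F(\infty)=O(|1-z|^\alpha)$.

The transfer theorem of Flajolet and Odlyzko [22] states that such a function has Taylor coefficients $O(j^{-1-\alpha})$. Its proof is a contour estimate and applies equally to Banach-valued functions. Therefore $\|F-S_nF\|\le Cn^{-\alpha}z^n$ for $0\le z\le1$.

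Equation (3) gives $\zeta\ge b/(1-z)$, so $z^n\le e^{-bn/\zeta}$. This proves (6). ∎

The procedure can be used without knowing $a_0$. Cauchy's inequalities give, for every $a\le a_0$,

$$\|F-S_nF\|\le\frac{\zeta}{b}\,e^{-bn/\zeta}\,\sup_\Omega\|F\|. \tag{19}$$

The explicit choice $a=a_n$ satisfies $a_n\le a_0$ for all large $n$, independently of $\lambda$, and has $b=n^{-o(1)}$.

*Proof of Theorem 4.* Fix points $y_0,y_1$ with $V(y_0)=1$ and $V(y_1)>1$. By (17), $U(y_0;\lambda)$ is comparable to $h^{1/2}$, and hence to $\lambda^{-1/(3m_*)}$, for large $\lambda$.

On a small cube around $y_1$, we have $h^3\Delta\eta\ge c_0\eta$ and $0<\eta\le C$. Comparison with a multiple of $\sum_i\cosh[(c_0/h^3)^{1/2}(y-y_1)_i]$ gives

$$0<U(y_1;\lambda)\le C\exp(-c_1\lambda^{1/m_*}). \tag{20}$$

Write $z=z(\lambda)$ and $\epsilon=c(1+\lambda)^{-1/m}$. Subtracting (7) at consecutive orders gives

$$\|c_n\|_{L^\infty}z^n\le C'(1+\lambda)^ke^{-n\epsilon}.$$

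So $\Phi(\xi)=\sum c_j\xi^j$ is holomorphic for $|\xi|<ze^\epsilon$, and $\Phi(z(\lambda))=U(\lambda)$. On the disc of radius $r(\lambda)=ze^{\epsilon/2}$ it is bounded by

$$M=C''(1+\lambda)^{k+1/m}.$$

Let $z_\infty=\sup z(\lambda)$. We claim that $r(\lambda)<z_\infty$ for every $\lambda>0$. Otherwise $z_\infty$ is finite and $\Phi$ is holomorphic there. Then $\Phi(z_\infty)(y_0)=0$, and the behaviour of $U(y_0;\lambda)$ forces

$$z_\infty-z(\lambda)\ge c'\lambda^{-1/(3m_*)}$$

for large $\lambda$. By (20), $\Phi(\cdot)(y_1)$ vanishes to infinite order at $z_\infty$. It is then identically zero, which contradicts $U(y_1;0)>0$.

Every point of the segment $[z,r]$ therefore equals $z(\lambda')$ for some $\lambda'\ge\lambda$. The bound (20) holds for $\Phi(\cdot)(y_1)$ on this whole segment. In the disc of radius $r$ slit along it, the harmonic measure of the slit at the origin is [23]

$$\frac2\pi\arcsin\frac{r-z}{r+z}\ge c''\epsilon.$$

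The two-constants theorem gives, for large $\lambda$,

$$\log U(y_1;0)\le-c'''\lambda^{1/m_*-1/m}+O(\log\lambda).$$

If $m>m_*$, the right side tends to $-\infty$, which is impossible. ∎

The sector in Theorem 2 is also maximal. If $U$ had a bounded continuation to a wider sector at infinity, the proof of (19) would give (7) with some $m>m_*$.

## 6. Some physical parameters of the system

The particle density is $Nu^2$. The energy per particle and the mean-square radius are

$$E=\mu-\frac\lambda2\int u^4,\qquad \langle r^2\rangle=\int|x|^2u^2.$$

These are continuous polynomials in $(u,\mu,\lambda)$. Lemma 1 and Theorem 1 therefore apply to them in every general trap.

For a power-law trap, (5) gives

$$\frac E{(1+\lambda)^\gamma}=\hat\mu-\frac{\lambda\,\hat\mu^{-D/p}}{2(1+\lambda)}\int U^4,\qquad \frac{\langle r^2\rangle}{(1+\lambda)^{2\gamma/p}}=\hat\mu^{2/p}\int|y|^2U^2.$$

By (18), both quantities approach their TF values as $O(|\lambda|^{-1/m_*})$ in the sectors of Theorem 2. They satisfy (6) with $\alpha=m/m_*$. The rescaled density $U^2$ satisfies (6) with $\alpha=m/(3m_*)$.

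The normalized quantities for $\mu$, $E$ and $\langle r^2\rangle$ are bounded below by positive constants on $[0,\infty]$. For them, (6) also bounds the relative error. The condition $\lambda^2S^{(1)}\ll1$ of [12] is thus replaced by a condition on the order: accuracy $\varepsilon$ is reached once

$$n\ge b^{-1}(1+gN)^{1/m}\log(C/\varepsilon). \tag{21}$$

## 7. The harmonic potential in one, two and three dimensions

For $V=\frac12\sum\omega_i^2x_i^2$ with arbitrary positive frequencies,

$$m_*=\frac{D+2}2,\qquad \gamma=\frac2{D+2},\qquad I_0=\frac{(2\pi)^{D/2}}{\Gamma(\frac D2+2)\prod\omega_i}.$$

Theorem 2 and (21) give the following, for any $\delta>0$.

| $D$ | Half-angle of the maximal sector | Orders sufficient for fixed accuracy |
|---|---|---|
| 1 | $3\pi/4$ | $O(N^{2/3+\delta})$ |
| 2 | $\pi$ | $O(N^{1/2+\delta})$ |
| 3 | $5\pi/4$ | $O(N^{2/5+\delta})$ |

Since $\mu$ grows like $N^{2/(D+2)}$, the number of orders is essentially the chemical potential measured in trap units.

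In the isotropic case $\omega_i=1$, the coefficients $\mu_0=D/2$ and $\mu_1=(2\pi)^{-D/2}$ of [12] give the beginning of the resummed series:

$$\mu=(1+\lambda)^{2/(D+2)}\Big\{\frac D2+m(a+b)\Big[(2\pi)^{-D/2}-\frac D{D+2}\Big]z+\cdots\Big\}.$$

For $m<m_*$ and $a\le a_0$, this series converges for every $N$. At $z=1$, the terms in braces sum to the TF constant $I_0^{-2/(D+2)}$, with remainder $O(n^{-m/m_*})$. The TF limit is thus recovered from weak-coupling coefficients alone.

## 8. Conclusion

We have shown that the breakdown found in [12] can be removed by a change of expansion variable. The same perturbation coefficients determine the condensate for every particle number and every confining potential. In power-law traps, the resummed series converges uniformly up to infinite coupling. Its rate is governed by the exponent $m_*=2(p+D)/(p+2)$, which no re-expansion of the rescaled wave function in one variable can exceed.

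The constants $a_0$ and $C$ come from compactness arguments and are not explicit. The constant $b$ may be very small, so we make no claim about accuracy at low orders. Theorem 4 does not decide the endpoint $m=m_*$. It also leaves open whether scalar quantities alone, or other schemes such as Padé approximants, can converge faster. Explicit constants and sharp rates for non-homogeneous traps remain to be found.
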